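\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathfrak M}
\newcommand{\Mv}{\mathsf M_v}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[Segre numbers on abelian surfaces]{Sheaves on abelian surfaces and the Segre--Verlinde correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Segre numbers of smooth moduli spaces of sheaves of arbitrary positive rank on an abelian surface, both for fixed determinant and on the Albanese fibers. The formula conjectured by G\"ottsche and Kool for regular surfaces turns out to hold without change, and we deduce a Segre--Verlinde correspondence for abelian surfaces in every rank.
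\end{abstract}
\maketitle

\section{Introduction}

Fix a complex abelian surface $A$ and an ample class $H$. This paper evaluates the integrals of tautological Chern classes over the moduli spaces of $H$-stable sheaves on $A$.

The Mukai vector of a sheaf on $A$ is its Chern character. For $v=(v_0,v_2,v_4)$ and $w$ in the even cohomology of $A$, we write
$$v^\vee=(v_0,-v_2,v_4),\qquad \chi(v\otimes w)=\int_A v\,w,$$
$$\langle v,w\rangle=-\chi(v^\vee\otimes w),\qquad d_v=\tfrac12\langle v,v\rangle .$$
Let $\M_v$ be the moduli space of Gieseker semistable sheaves with Mukai vector $v$. The following hypothesis is in force everywhere.

\begin{assumption}\label{ass}
The vector $v=(\rho,\xi,\chi)$ is primitive, $\rho>0$, the integer $n=d_v$ is at least $3$, and $H$ is generic with respect to $v$.
\end{assumption}

The space $\M_v$ is then smooth and projective of dimension $2n+2$. Fixing the determinant cuts out a smooth subvariety $\Mv$ of dimension $2n$. Fixing also the determinant of the Fourier--Mukai transform cuts out a fiber $K_v\subset\Mv$ of the Albanese map of $\M_v$, of dimension $2n-2$ \cite{Y}. For $v_n=(1,0,-n)$, the three spaces are $\widehat A\times A^{[n]}$, the Hilbert scheme $A^{[n]}$, and the generalized Kummer variety $K_{n-1}$.

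Let $\E$ be a universal sheaf, possibly twisted. Its rational Chern character is defined up to a factor $e^{\ell}$ with $\ell\in H^2(\M_v,\Q)$, so the class
$$\kappa=\ch(\E)\,e^{-c_1(\E)/\rho}\in H^\star(\Mv\times A)$$
is canonical. Write $\kappa_j$ for its part of degree $2j$, and $p$ for the projection to the moduli space. The \emph{descendents} are the classes
$$\tau_k(\gamma)=-p_\star(\kappa_{k+2}\cdot\gamma),\qquad k\ge0,\quad \gamma\in H^\star(A).$$
The Donaldson classes are $\mu(\gamma)=\tau_0(\gamma)$. As in \cite{GK}, a class $\alpha$ in the $K$-theory of $A$ defines a tautological class $\alpha_{\mathsf M}$ through
$$\ch(\alpha_{\mathsf M})=-p_\star(\kappa\cdot\ch\alpha).$$
Its total Chern class $c(\alpha_{\mathsf M})$ is obtained from Newton's identities. This makes sense when $\ch\alpha$ is any even class with complex coefficients, and we allow this generality, setting $c_2(\alpha)=c_1(\alpha)^2/2-\ch_2(\alpha)$. The integrals of $c(\alpha_{\mathsf M})$ are called \emph{Segre numbers}.

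To state the results, let $s$ be the rank of $\alpha$, and put
\begin{equation}\label{change}
a=1-\frac s\rho,\qquad b=2-\frac s\rho,\qquad z=t(1+at)^a .
\end{equation}
We regard the following as power series in $z$:
$$V=(1+at)^{\rho-s}(1+bt)^{s},\qquad W=(1+at)^{\frac{s-\rho-1}2}(1+bt)^{\frac{1-s}2},$$
$$Q=\frac12\,t(1+at),\qquad R=t,\qquad T=\rho\,t\Big(1+\frac{ab}2\,t\Big).$$
For $L\in H^2(A,\C)$ and $u\in\C$, set
$$\mathsf Z=V^{c_2(\alpha)}\,W^{c_1(\alpha)^2}\exp\big(L^2\,Q+(c_1(\alpha)\cdot L)\,R+u\,T\big).$$

\begin{theorem}\label{fixed}
For every $\alpha$, $L$ and $u$,
$$\int_{\Mv}c(\alpha_{\mathsf M})\,e^{\mu(L)+u\mu(\pt)}=\rho^2\cdot[z^{n}]\,\mathsf Z .$$
\end{theorem}

On the Albanese fiber the constant $\rho^2$ is replaced by a power series. We write $D=z\,\frac{d}{dz}$.

\begin{theorem}\label{kummer}
With the same notation,
$$\int_{K_v}c(\alpha_{\mathsf M})\,e^{\mu(L)+u\mu(\pt)}
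=[z^n]\left(2D^2Q+\frac12\big(c_1(\alpha)\,DR+2L\,DQ\big)^2\right)\mathsf Z,$$
where the square is taken with respect to the intersection form of $A$.
\end{theorem}

We next compare with the Verlinde numbers. For a Mukai vector $w$ of rank $r$, consider the expression
$$\mathsf N(v,w)=\rho^2\binom{d_v+d_w-1}{d_v}+r^2\binom{d_v+d_w-1}{d_v-1}.$$
It is symmetric in $v$ and $w$ when $d_w>0$. If $\chi(v\otimes w)=0$, then $w$ defines a Theta line bundle $\Theta_w$, and $\frac12c_1(v\otimes w)^2=\rho^2d_w+r^2d_v$. For $w$ primitive of positive rank with $d_w\ge0$, the formula of Marian and Oprea \cite[Theorem 1]{MO} can therefore be written as
\begin{equation}\label{verlinde}
\chi(\Mv,\Theta_w)=\mathsf N(v,w).
\end{equation}
The same function of the ranks and dimensions computes a Segre number, once the pairing between $v$ and $w$ is moved from $0$ to $1$.

\begin{theorem}\label{sv}
Suppose that $\chi(v\otimes w)=1$ and $\ch\beta=v^\vee+w$. Then
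$$\int_{\Mv}c_{2n}\big(-{\bf R}p_\star(\E\otimes\beta)\big)=\mathsf N(v,w).$$
\end{theorem}

The $K$-theory class in Theorem \ref{sv} has rank $2n-1$, so its Chern class $c_{2n}$ does not depend on the normalization of $\E$.

All three theorems rest on an explicit reduction to rank one. It applies to every descendent integral, including those with odd classes.

\begin{theorem}\label{reduction}
Let $\gamma_i\in H^{j_i}(A)$ for $1\le i\le m$, and put $e=\sum_i(j_i/2-1)$. Then
$$\int_{\Mv}\prod_i\tau_{k_i}(\gamma_i)=\rho^{e+2}\int_{A^{[n]}}\prod_i\tau_{k_i}(\gamma_i),$$
$$\int_{K_v}\prod_i\tau_{k_i}(\gamma_i)=\rho^{e}\int_{K_{n-1}}\prod_i\tau_{k_i}(\gamma_i).$$
\end{theorem}

In rank one, the subject begins with Lehn's conjecture \cite{L}, proved in \cite{V,MOP1}. The series $V$ and $W$ for $\rho=1$ and arbitrary $s$ were determined in \cite{MOP2}. The relation with Verlinde numbers was proposed by Johnson \cite{J}, made explicit in \cite{MOP2}, and proved for Hilbert schemes of points on all surfaces by G\"ottsche and Mellit \cite{GM}.

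In higher rank, G\"ottsche and Kool \cite{GK} conjectured a formula for the Segre numbers of surfaces with $p_g>0$ and $b_1=0$. The five series above are theirs. If one substitutes $K=0$ and $\chi(\mathcal O)=0$ in their formula, whose prefactor is $\rho^{2-\chi(\mathcal O)+K^2}$, the outcome is Theorem \ref{fixed}. Thus the conjecture extends to abelian surfaces with no correction for the irregularity. To our knowledge, no irregular surface with $p_g>0$ had been treated in arbitrary rank, and Theorem \ref{kummer} had not been predicted.

The closest earlier result is Oberdieck's proof of the Segre--Verlinde correspondence for $K3$ surfaces \cite{Ob}. The idea of reducing to rank one by monodromy and Zariski density is his, and we use it with Markman's description of the monodromy in the abelian case \cite{Ma}. Here the odd cohomology has to be followed as well. The subvariety $\Mv$ is not preserved by derived equivalences, and its class accounts for the factor $\rho^2$. The odd classes also produce the extra factor in Theorem \ref{kummer}.

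We do not treat imprimitive vectors, or the cases $d_v\le2$, which lie outside the range in which we quote Markman's theorem.

\section{Preliminaries on universal classes}

\subsection{The spin group}
The lattice $N=H^1(A,\Z)\oplus H^1(A,\Z)^\vee$ carries a natural split quadratic form, and $H^\star(A)=\Lambda^\star H^1(A)$ is the spin representation of $\Spin(N)$. The even and odd parts are the two half-spin representations. The action preserves the Mukai pairing on the even part and has determinant one on the odd part.

Two kinds of elements of the complex group $\Spin(N_\C)$ will be needed. The first is multiplication by $e^B$, for $B\in H^2(A,\C)$. The second is the operator
$$\delta:H^\star(A,\C)\to H^\star(A,\C),\qquad \delta|_{H^i(A)}=\rho^{\,i/2-1}.$$
Indeed, for $M\in GL(H^1(A,\C))$, the operator $(\det M)^{-1/2}\Lambda^\star M$ belongs to the spin group, and $\delta$ corresponds to $M=\rho^{1/2}$. Since $v\,e^{-\xi/\rho}=(\rho,0,-n/\rho)$, the element
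\begin{equation}\label{gv}
g_v=\delta\circ e^{-\xi/\rho}
\end{equation}
sends $v$ to $v_n$.

Write $x=\ch(\E)\in H^\star(\M_v)\otimes H^\star(A)$, and let $y$ be the corresponding class for $v_n$. We use the following consequence of the results of Markman \cite[Sections 8 and 9]{Ma}. Its first part builds on Yoshioka's deformation equivalences \cite{Y}.

\begin{fact}\label{markman}
Let $v$ satisfy Assumption \ref{ass}.
\begin{itemize}
\item[(i)] There are an element $g_0\in\Spin(N)$ with $g_0(v)=v_n$, a graded ring isomorphism $f_0:H^\star(\M_v,\Q)\to H^\star(\M_{v_n},\Q)$ preserving integrals, and a class $\ell_0\in H^2(\M_{v_n},\Q)$, such that
$$(f_0\otimes g_0)\,x=y\,e^{\ell_0}.$$
\item[(ii)] For every $h$ in a finite index subgroup of the stabilizer of $v_n$ in $\Spin(N)$, there are a graded ring automorphism $f_h$ of $H^\star(\M_{v_n},\Q)$ preserving integrals, and a class $\ell_h$ of degree $2$, such that
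$$(f_h\otimes h)\,y=y\,e^{\ell_h}.$$
\end{itemize}
\end{fact}

For a class $\zeta$ on the product of a moduli space with $A$, let $\zeta^{i,j}$ be its K\"unneth component of degree $i$ on the moduli space and degree $j$ on $A$. If $\zeta^{0,0}=1$, we put
$$\zeta^\natural=\zeta\cdot\exp(-\zeta^{2,0}).$$
This class does not change when $\zeta$ is multiplied by $e^\ell$, with $\ell$ of degree $2$ on the moduli space. By a \emph{polynomial} $\mathsf P(\zeta^\natural)$ we mean a fixed polynomial expression in the homogeneous parts of the classes $p_\star(\zeta^\natural\gamma)$, for $\gamma\in H^\star(A,\C)$.

\begin{proposition}\label{invariance}
Let $g\in\Spin(N_\C)$ satisfy $g(v)=v_n$. For every polynomial $\mathsf P$,
$$\int_{\M_v}\mathsf P\big((gx)^\natural\big)=\int_{\M_{v_n}}\mathsf P(y^\natural).$$
\end{proposition}

\proof
Let $G$ be the stabilizer of $v_n$ in the spin group, viewed as an algebraic group over $\Q$. As $v_n$ is not isotropic, triality identifies $G$ with the spin group of $v_n^\perp$, a quadratic space of signature $(3,4)$. Thus $G$ is connected and almost simple, and $G(\mathbb R)$ is not compact. Its arithmetic subgroups are Zariski dense by Borel's theorem \cite{B}.

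The function
$$I(h)=\int_{\M_{v_n}}\mathsf P\big((hy)^\natural\big)$$
is regular on $G(\C)$. For $h$ as in Fact \ref{markman}(ii), the automorphism $f_h$ sends $(hy)^\natural$ to $y^\natural$, so $I(h)=I(1)$. By density, $I$ is constant.

Now take $h=gg_0^{-1}\in G(\C)$. By Fact \ref{markman}(i), the isomorphism $f_0$ sends $(gx)^\natural$ to $(hy)^\natural$. The left side of the Proposition is therefore $I(h)=I(1)$.
\qed

\subsection{The classes of the two fibers}
To pass from $\M_v$ to $\Mv$ and $K_v$, we express their fundamental classes through the universal sheaf.

\begin{lemma}\label{fibers}
There are polynomials $\mathsf P_1$ and $\mathsf P_2$, independent of $v$, such that in $H^\star(\M_v)$
$$[\Mv]=\rho^2\,\mathsf P_1\big((g_vx)^\natural\big),\qquad [K_v]=\mathsf P_2\big((gx)^\natural\big).$$
The second equality holds for every $g\in\Spin(N_\C)$ with $g(v)=v_n$.
\end{lemma}

\proof
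The determinant map $\M_v\to\widehat A$ and the Albanese map $\M_v\to\widehat A\times A$ are smooth and surjective \cite{Y}. Hence the two fundamental classes are pullbacks of point classes.

Let $\mathcal P$ be the Poincar\'e bundle. The point class of $\widehat A$ is $p_\star(c_1(\mathcal P)^4/4!)$, and the determinant map pulls $c_1(\mathcal P)$ back to $x^{1,1}$. It follows that
$$[\Mv]=p_\star\big((x^{1,1})^4/4!\big).$$
Neither multiplication by $e^{-\xi/\rho}$ nor the operation $\natural$ changes the component of bidegree $(1,1)$, while $\delta$ multiplies it by $\rho^{-1/2}$. This proves the first equality.

The Fourier--Mukai transform identifies $H^3(A)$ with $H^1(\widehat A)$. By Riemann--Roch, the component of bidegree $(1,1)$ of the first Chern class of the transformed family is the image of $x^{1,3}$. Consequently, the Albanese map pulls back a basis of $H^1(\widehat A\times A,\Z)$ to the eight coordinates of
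$$x^{1,1}+x^{1,3}\in H^1(\M_v)\otimes H^{\mathrm{odd}}(A)$$
in a basis of $H^{\mathrm{odd}}(A,\Z)$. Both bases can be chosen independently of $v$. The class $[K_v]$ is the product of these coordinates in a fixed order. This product is unchanged by $g$, which has determinant one on $H^{\mathrm{odd}}(A)$. It is also unchanged by $\natural$.
\qed

\vskip.1in
\noindent{\it Proof of Theorem \ref{reduction}.}
The class $x^{1,1}$ vanishes on $\Mv\times A$, so there $c_1(\E)=\xi+x^{2,0}$. Since $(g_vx)^{2,0}=x^{2,0}/\rho$, we find
$$(g_vx)^\natural\big|_{\Mv\times A}=\delta(\kappa).$$
A class $\gamma\in H^j(A)$ pairs with the K\"unneth component in $H^{4-j}(A)$, on which $\delta$ acts by $\rho^{1-j/2}$. Hence $\tau_k(\gamma)$ is the restriction to $\Mv$ of
$$-\rho^{\,j/2-1}\,p_\star\big((g_vx)^\natural_{k+2}\cdot\gamma\big).$$
For $v_n$, the same formula holds with $\rho=1$ and with $y$ in place of $g_vx$. Multiply these classes together and by the fundamental classes of Lemma \ref{fibers}. Both assertions now follow from Proposition \ref{invariance}, applied with $g=g_v$.
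\qed

\section{Integrals on Hilbert schemes}

\subsection{A potential for the descendents}
In this section $\rho=1$, and
$$\tau_k(\gamma)=p_\star\big(\ch_{k+2}(\mathcal O_{\mathcal Z})\cdot\gamma\big),$$
where $\mathcal Z$ is the universal subscheme. The number $n$ of points is allowed to take all values. For $m\ge1$ define
$$C(k_1,\ldots,k_m)=\sum_{n\ge1}z^n\int_{A^{[n]}}\tau_{k_1}(\pt)\,\tau_{k_2}(1)\cdots\tau_{k_m}(1),$$
and set $C(\emptyset)=z$. The next statement is a form of the universality theorems of \cite{EGL} and \cite{LQW}.

\begin{lemma}\label{partition}
The series $C$ is symmetric in its arguments. For homogeneous classes $\gamma_1,\ldots,\gamma_m$,
$$\sum_{n\ge0}z^n\int_{A^{[n]}}\prod_{i=1}^m\tau_{k_i}(\gamma_i)
=\sum_\pi\ \pm\prod_{B\in\pi}\Big(C(k_B)\int_A\prod_{i\in B}\gamma_i\Big).$$
Here $\pi$ runs over the set partitions of $\{1,\ldots,m\}$, we write $k_B=(k_i)_{i\in B}$, and the sign comes from reordering the odd classes.
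\end{lemma}

\proof
Let $S$ be any finite disjoint union of abelian surfaces. On $S^{[n]}\times S^m$, consider the product of the classes $\ch_{k_i+2}(\mathcal O_{\mathcal Z})$, the $i$th being pulled back from $S^{[n]}$ times the $i$th copy of $S$. Denote its pushforward to $S^m$ by $\Omega_n$. The integral over $S^{[n]}$ that we wish to compute is the pairing of $\Omega_n$ with $\gamma_1\times\cdots\times\gamma_m$.

The induction through nested Hilbert schemes in \cite[Section 3]{EGL} consists of pullbacks and pushforwards over $S^m$. It expresses $\Omega_n$ as the pushforward from $S^{m+n}$ of a universal polynomial in the Chern characters of the structure sheaves of the diagonals and in the Chern classes of $S$.

The tangent bundle of $S$ is trivial, so this is a polynomial in the classes of the diagonals alone. A product of diagonal classes vanishes if the associated graph contains a cycle, and is otherwise the class of a partial diagonal. A partial diagonal pushes forward either to zero or to a partial diagonal. Therefore
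$$\Omega_n=\sum_\pi a_{n,\pi}\,[\Delta_\pi],$$
with rational numbers $a_{n,\pi}$ that do not depend on $S$.

To find these numbers, fix $\pi$ and let $S$ consist of one copy $A_B$ of $A$ for each block $B$. For $i\in B$, take $\gamma_i$ supported on $A_B$, equal to the point class for one chosen index of $B$ and to the unit for the others. Then $\gamma_1\times\cdots\times\gamma_m$ has integral $1$ on $\Delta_\pi$ and $0$ on every other partial diagonal. Since $S^{[n]}$ is the disjoint union of the products $\prod_BA_B^{[n_B]}$, we get
$$\sum_na_{n,\pi}z^n=\prod_{B\in\pi}C(k_B).$$
The index chosen in each block was arbitrary, which proves the symmetry.
\qed

\vskip.1in
For a power series $\varphi(X)=\sum_k\varphi_kX^k$, define
$$F(\varphi)=\sum_{m\ge0}\frac1{m!}\sum_{k_1,\ldots,k_m}C(k_1,\ldots,k_m)\prod_{i=1}^m k_i!\,\varphi_{k_i}.$$
For degree reasons, the coefficient of $z^n$ in $C(k_1,\ldots,k_m)$ vanishes unless $\sum k_i=2n-2$. Moreover $\tau_0(1)=n$, so $C(k_1,\ldots,k_m,0)=D\,C(k_1,\ldots,k_m)$. Both statements remain true for $m=0$. Writing $F_n$ for the coefficient of $z^n$ in $F$, we conclude that $F_n(\varphi)$ is $e^{n\varphi_0}$ times a polynomial in $\varphi_1,\varphi_2,\ldots$, and that
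\begin{equation}\label{homog}
F_n\big(c+\varphi(\lambda X)\big)=e^{nc}\lambda^{2n-2}F_n(\varphi).
\end{equation}

Now let the $\varphi_k$ be even elements of the graded tensor product of $H^\star(A,\C)$ with an auxiliary exterior algebra. Put $\tau(\varphi)=\sum_kk!\,\tau_k(\varphi_k)$. Lemma \ref{partition} and the exponential formula for set partitions give
\begin{equation}\label{exp}
\sum_{n\ge0}z^n\int_{A^{[n]}}e^{\tau(\varphi)}=\exp\left(\int_AF(\varphi)\right).
\end{equation}

\subsection{The derivatives of the potential}
Let $\ch\alpha=(\sigma,c_1,\ch_2)$, with $\sigma\in\C$. For $j\ge1$ we have
$$\ch_j(\alpha_{\mathsf M})=\tau_j(\sigma)+\tau_{j-1}(c_1)+\tau_{j-2}(\ch_2),$$
where $\tau_{-1}=0$. Substituting this in $\log c=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\ch_j$, we obtain
\begin{equation}\label{logc}
\log c(\alpha_{\mathsf M})=\tau\big(\sigma\log(1+X)+c_1\,\psi-\ch_2\,\psi^2\big),\qquad \psi=\frac1{1+X}.
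\end{equation}
This identity is formal, and holds equally on $\Mv$ in any rank.

The value of $F$ and its directional derivatives at $\sigma\log(1+X)$ give four series:
$$\mathsf F_0=F,\qquad \mathsf F_1=F'[\psi],\qquad \mathsf F_2=F'[\psi^2],\qquad \mathsf F_{11}=F''[\psi,\psi].$$
Their coefficients are polynomials in $\sigma$. We use the variables \eqref{change}, with $a=1-\sigma$ and $b=2-\sigma$. Note that
\begin{equation}\label{D}
D=\frac{t(1+at)}{1+abt}\,\frac d{dt}.
\end{equation}
We quote the theorem of Marian, Oprea and Pandharipande \cite{MOP2}, specialized to an abelian surface and written for Chern classes.

\begin{fact}\label{mop}
If $\alpha$ is a class in the $K$-theory of $A$, of rank $\sigma\in\Z$, then
\begin{multline*}
\sum_{n\ge0}z^n\int_{A^{[n]}}c(\alpha^{[n]})
=\Big((1+at)^{a}(1+bt)^{\sigma}\Big)^{c_2(\alpha)}\\
\cdot\Big((1+at)^{-b/2}(1+bt)^{a/2}\Big)^{c_1(\alpha)^2}.
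\end{multline*}
\end{fact}

This determines two of the four series. The other two, which govern the Donaldson insertions and the odd classes, are then forced by \eqref{homog}.

\begin{proposition}\label{series}
For all $\sigma\in\C$,
$$\mathsf F_2=a\log(1+at)+\sigma\log(1+bt),\qquad \mathsf F_{11}=\log\frac{1+bt}{1+at},$$
$$D\mathsf F_0=t\Big(1+\frac{ab}2\,t\Big),\qquad D^2\mathsf F_0=t(1+at),\qquad D\mathsf F_1=t.$$
\end{proposition}

\proof
By \eqref{exp} and \eqref{logc}, the logarithm of the series in Fact \ref{mop} is
$$-\ch_2(\alpha)\,\mathsf F_2+\tfrac12c_1(\alpha)^2\,\mathsf F_{11}.$$
The numbers $\ch_2(\alpha)$ and $c_1(\alpha)^2$ can be varied independently. Comparing their coefficients gives the first two formulas for integer $\sigma$, and hence for all $\sigma$, by polynomiality.

For the rest we may treat $\sigma$ as an indeterminate. Let $\eta$ be a formal parameter. Equation \eqref{homog} gives
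$$F_n\big(\sigma\log(1+\eta+X)\big)=(1+\eta)^{2-bn}\,F_n\big(\sigma\log(1+X)\big).$$
Differentiating once and twice at $\eta=0$, we find
\begin{equation}\label{first}
(2-bD)\,\mathsf F_0=\sigma\,\mathsf F_1,
\end{equation}
\begin{equation}\label{second}
(2-bD)(1-bD)\,\mathsf F_0=\sigma^2\mathsf F_{11}-\sigma\mathsf F_2=-\sigma\log(1+at).
\end{equation}

Put $U=t(1+abt/2)$. By \eqref{D},
$$DU=t(1+at),\qquad D^2U=\frac{t(1+at)(1+2at)}{1+abt}.$$
Therefore
\begin{align*}
(2-3bD+b^2D^2)\,U
&=t\,\frac{(2-3b-2abt)(1+abt)+b^2(1+at)(1+2at)}{1+abt}\\
&=\frac{(b-1)(b-2)\,t}{1+abt}=-\sigma\,D\log(1+at).
\end{align*}
By \eqref{second}, the series $D\mathsf F_0$ satisfies the same equation. The operator $(2-bD)(1-bD)$ multiplies $z^n$ by the nonzero element $(2-bn)(1-bn)$ of $\Q(\sigma)$, so it is injective. Hence $D\mathsf F_0=U$, and $D^2\mathsf F_0=t(1+at)$. Finally, \eqref{first} yields
$$\sigma\,D\mathsf F_1=2U-b\,DU=(2-b)\,t=\sigma t.\qed$$

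\section{Segre numbers for fixed determinant}

We return to arbitrary rank $\rho$. Combining \eqref{logc} with Theorem \ref{reduction}, we see that the passage to rank one replaces
$$(s,\ c_1(\alpha),\ \ch_2(\alpha),\ L,\ u)\qquad\text{by}\qquad(s/\rho,\ c_1(\alpha),\ \rho\ch_2(\alpha),\ L,\ \rho u).$$
Set $\sigma=s/\rho$, so that $a$ and $b$ are as in \eqref{change}. The integrand of Theorems \ref{fixed} and \ref{kummer} becomes $e^{\tau(\varphi)}$, where
\begin{equation}\label{phi}
\varphi=\sigma\log(1+X)+\big(c_1(\alpha)\,\psi+L\big)+\rho\big(u\cdot\pt-\ch_2(\alpha)\,\psi^2\big).
\end{equation}

\vskip.1in
\noindent{\it Proof of Theorem \ref{fixed}.}
By Theorem \ref{reduction} and \eqref{exp}, the integral equals $\rho^2\,[z^n]\exp\int_AF(\varphi)$. The three summands in \eqref{phi} have degrees $0$, $2$ and $4$ on $A$. We expand $F$ around the first of them and keep the terms of degree $4$. By \eqref{homog}, the derivative of $F$ in the direction of the constant series $1$ is $DF$. Thus
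\begin{align*}
\int_AF(\varphi)={}&-\rho\ch_2(\alpha)\,\mathsf F_2+\tfrac12c_1(\alpha)^2\,\mathsf F_{11}\\
&+\tfrac12L^2\,D^2\mathsf F_0+(c_1(\alpha)\cdot L)\,D\mathsf F_1+\rho u\,D\mathsf F_0.
\end{align*}
Proposition \ref{series} says that
$$\rho\,\mathsf F_2=\log V,\quad \mathsf F_{11}=\log(VW^2),\quad D^2\mathsf F_0=2Q,\quad D\mathsf F_1=R,\quad \rho\,D\mathsf F_0=T.$$
Since $\ch_2(\alpha)=c_1(\alpha)^2/2-c_2(\alpha)$, it follows that
\begin{equation}\label{logZ}
\int_AF(\varphi)=\log\mathsf Z,
\end{equation}
which proves the Theorem.
\qed

\vskip.1in
\noindent{\it Proof of Theorem \ref{sv}.}
The class $-{\bf R}p_\star(\E\otimes\beta)$ has rank
$$-\chi(v\otimes v^\vee)-\chi(v\otimes w)=2n-1.$$
For a class of rank $m$, the Chern class $c_{m+1}$ does not change when the Chern character is multiplied by $e^\ell$. The integral is therefore the Segre number of the class $\alpha$ with
$$\ch\alpha=(v^\vee+w)\,e^{\xi/\rho}=(\rho,0,-n/\rho)+w\,e^{\xi/\rho}.$$

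Write $w\,e^{\xi/\rho}=(r,c_1(\alpha),\chi')$ and $k=r/\rho$. The condition $\chi(v\otimes w)=1$ reads $\rho\chi'=kn+1$. Hence
$$\sigma=1+k,\qquad a=-k,\qquad b=1-k,$$
$$\rho\ch_2(\alpha)=1-bn,\qquad \tfrac12c_1(\alpha)^2=d_w+k(kn+1).$$
Put $P=1+at$, and change the variable to $q=t/P$. Then
$$z=qP^{\,b},\qquad \frac{dz}z=P\,(1+k^2q)\,\frac{dq}q,\qquad e^{\mathsf F_{11}}=1+q,\qquad e^{\mathsf F_2}=P\,(1+q)^\sigma.$$
Taking $L=0$ and $u=0$, we obtain
$$\mathsf Z=P^{\,bn-1}(1+q)^{d_w+k(kn+1)-\sigma(1-bn)}=P^{\,bn-1}(1+q)^{n+d_w-1}.$$
The powers of $P$ cancel in $z^{-n}\,\mathsf Z\,dz/z$, so that
$$[z^n]\,\mathsf Z=[q^n]\,(1+q)^{n+d_w-1}(1+k^2q).$$
Multiplying by $\rho^2$ gives $\mathsf N(v,w)$.
\qed

\begin{remark}
In \cite{GK} the correspondence is phrased in terms of generating series, and that form also holds here. Let $\chi(v\otimes w)=0$, and put $L=c_1(v\otimes w)/\rho$ and $k=r/\rho$. By Lagrange inversion, \eqref{verlinde} becomes
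$$\chi(\Mv,\Theta_w)=\rho^2\,[\zeta^n]\,(1+q)^{L^2/2},\qquad \zeta=q(1+q)^{k^2-1}.$$
The proof above shows that the Verlinde series $1+q$ equals $VW^2$ for $s=\rho+r$, under the substitution $q=t/(1-kt)$.
\end{remark}

\section{Segre numbers on the Albanese fibers}

It remains to integrate over $K_v$. The class of the Kummer variety in $A^{[n]}$ is a product of four odd descendents, so \eqref{exp} applies to it as well.

Let $\theta_1,\ldots,\theta_4$ be a basis of $H^1(A)$ with $\int_A\theta_1\theta_2\theta_3\theta_4=1$. Let $\epsilon_1,\ldots,\epsilon_4$ be auxiliary odd variables, and set
$$\theta=\sum_i\epsilon_i\theta_i,\qquad \epsilon=\epsilon_1\epsilon_2\epsilon_3\epsilon_4.$$

\begin{lemma}\label{odd}
For $n\ge1$ we have $\tau_0(\theta)^4/4!=\epsilon\,[K_{n-1}]$ on $A^{[n]}$. Moreover, for every $\omega\in H^2(A,\C)$,
$$\int_A\frac{\theta^4}{4!}=\epsilon,\qquad \frac12\left(\int_A\frac{\theta^2}2\,\omega\right)^2=\epsilon\int_A\frac{\omega^2}2.$$
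\end{lemma}

\proof
The elements $\epsilon_i\theta_i$ commute and have square zero, and their product is $\epsilon\cdot\pt$. Thus $\theta^4/4!=\epsilon\cdot\pt$. On $H^1(A)$, the map $\tau_0$ is the pullback by the summation morphism $A^{[n]}\to A$, whose fiber is $K_{n-1}$. This gives the first two assertions.

For the last one, write $\omega=\sum_{i<j}\omega_{ij}\theta_i\theta_j$. Then $-\int_A\theta^2\omega/2$ equals
$$\omega_{34}\epsilon_1\epsilon_2+\omega_{12}\epsilon_3\epsilon_4-\omega_{24}\epsilon_1\epsilon_3-\omega_{13}\epsilon_2\epsilon_4+\omega_{23}\epsilon_1\epsilon_4+\omega_{14}\epsilon_2\epsilon_3.$$
Both sides of the identity are $(\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23})\,\epsilon$.
\qed

\vskip.1in
\noindent{\it Proof of Theorem \ref{kummer}.}
Let $\varphi$ be given by \eqref{phi}. By Theorem \ref{reduction}, Lemma \ref{odd} and \eqref{exp}, the integral is the coefficient of $\epsilon z^n$ in $\exp\int_AF(\varphi+\theta)$.

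The element $\theta$ does not depend on $X$, so \eqref{homog} gives $F(\varphi+\theta)=e^{\theta D}F(\varphi)$. Only the even powers of $\theta$ contribute in degree $4$ on $A$. Using \eqref{logZ}, we get
$$\int_AF(\varphi+\theta)=\log\mathsf Z+\int_A\frac{\theta^2}2\,\omega+\epsilon\,D^4\mathsf F_0,$$
where
$$\omega=c_1(\alpha)\,D^2\mathsf F_1+L\,D^3\mathsf F_0.$$
By Lemma \ref{odd}, the coefficient of $\epsilon$ in the exponential is
$$\Big(D^4\mathsf F_0+\frac12\int_A\omega^2\Big)\,\mathsf Z.$$
It remains to substitute $D^2\mathsf F_0=2Q$ and $D\mathsf F_1=R$ from Proposition \ref{series}.
\qed

\begin{remark}
For $\alpha=0$ and $u=0$ we have $2Q=z$, and Theorem \ref{kummer} reduces to
$$\int_{K_v}e^{\mu(L)}=\frac{n}{(n-1)!}\left(\frac{L^2}2\right)^{n-1}.$$
This is the known Fujiki relation for manifolds of generalized Kummer type.
\end{remark}

We finish with the analogue of Theorem \ref{sv} on the Albanese fiber. The answer is again symmetric in the two vectors, and this time it does not involve the ranks.

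\begin{corollary}
Let $w$ be an integral Mukai vector with $\chi(v\otimes w)=3$ and $d_w\ge1$, and let $\ch\beta=v^\vee+w$. Then
$$\int_{K_v}c_{2n-2}\big(-{\bf R}p_\star(\E\otimes\beta)\big)=\frac{d_vd_w-1}{d_v+d_w-2}\binom{d_v+d_w-2}{d_v-1}.$$
\end{corollary}

\proof
The $K$-theory class has rank $2n-3$, so the integrand does not depend on the normalization of $\E$. Its Chern character is the Mukai pairing of $v+w^\vee$ with the part of $x$ that is even on $A$.

Choose a nonzero $B\in H^2(A,\C)$ with $B^2=2d_w$. The pairs $(v,w^\vee)$ and $(v_n,(0,-B,3))$ have the same Gram matrix. Both are linearly independent: for the first pair, this holds because $v$ is primitive and $2n$ does not divide $3$. By Witt's theorem, some isometry carries the first pair to the second. After composing with a reflection in a vector orthogonal to the second pair, we may assume that it has determinant one. By triality it is induced by an element $g\in\Spin(N_\C)$.

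Apply Proposition \ref{invariance} and Lemma \ref{fibers} with this $g$. The integral becomes $\int_{K_{n-1}}c(\alpha_{\mathsf M})$, with $\ch\alpha=(1,B,3-n)$. In Theorem \ref{kummer} we now have
$$z=t,\qquad V=1+z,\qquad W=1,\qquad c_2(\alpha)=d_w+n-3.$$
The integral is therefore
$$[z^n]\,(z+d_wz^2)(1+z)^{n+d_w-3}=\binom{n+d_w-3}{n-1}+d_w\binom{n+d_w-3}{n-2},$$
which simplifies to the stated expression.
\qed

\end{document}
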